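# A short proof of cyclic sieving for rational noncrossing partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodnar and Rhoades proved that the rational noncrossing partitions NC(a,b) are closed under rotation and exhibit the cyclic sieving phenomenon with the rational q-Catalan, q-Narayana and q-Kreweras numbers. We derive these results, together with reflection symmetry, homogeneous cyclic sieving and their parking function character formula, from one bijection. We view a partition as a tree with b vertices, mark a vertex, and record on each edge the rank of the endpoint farther from the mark. Every weak composition of a into b parts arises exactly once, and rotation becomes a cyclic shift.

## 1. The theorem

Let $a<b$ be coprime positive integers, and put $n=b-1$. A lattice path
$$D=N^{r_1}E\,N^{r_2}E\cdots N^{r_b}E,\qquad r_i\ge 0,\quad \sum r_i=a,$$
from the origin is an *$(a,b)$-Dyck path* if it stays above the line $y=ax/b$. Label the east ends of its first $n$ east steps $1,\dots,n$, placing each label slightly below its point. From each valley, fire a laser of slope $a/b$ to the northeast until it meets $D$ again. Labels that no laser separates form the blocks of a noncrossing partition $\pi(D)$ of $[n]$. Armstrong, Rhoades and Williams [1] defined $\mathrm{NC}(a,b)$ to be the set of all these partitions.

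The *ranks* of the blocks of a noncrossing partition are defined recursively [3] by
$$\sum_{B'\subseteq[\min B,\,\max B]}\operatorname{rank}(B')=\Big\lceil \frac ab(\max B-\min B+1)\Big\rceil, \tag{1}$$
where $B$ and $B'$ denote blocks.

An *$(a,b)$-noncrossing parking function* is a partition $\pi\in\mathrm{NC}(a,b)$ together with a map from $[a]$ to its blocks that takes the value $B$ exactly $\operatorname{rank}(B)$ times. The set $\mathrm{HNC}(a,b)$ of *homogeneous* partitions is defined like $\mathrm{NC}(a,b)$, except that all $a+b-1$ interior lattice points of $D$ are labelled and a laser is fired from the bottom of every north step.

Let a cyclic group act on a finite set $X$. The action *exhibits cyclic sieving* with $X(q)\in\mathbb N[q]$ if $|X^g|=X(\omega)$ whenever the group element $g$ and the root of unity $\omega$ have the same order [9]. We write $[m]_q=(1-q^m)/(1-q)$ and use the usual $q$-factorials and $q$-binomials. Let $C$ be the group generated by the cycle $(1\,2\,\cdots\,n)$.

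**Theorem A** (Bodnar–Rhoades [3]).

1. *The set $\mathrm{NC}(a,b)$ is closed under rotation and reflection, and both preserve ranks.*

2. *The action of $C$ on each of the following sets $X$ exhibits cyclic sieving with the stated polynomial.*

   - *(Catalan) All of $\mathrm{NC}(a,b)$, with*
   $$X(q)=\frac1{[a+b]_q}{a+b\brack a}_q.$$
   - *(Narayana) The partitions with $k$ blocks, where $1\le k\le a$, with*
   $$X(q)=\frac1{[a]_q}{a\brack k}_q{b-1\brack k-1}_q.$$
   - *(Kreweras) The partitions with $m_i$ blocks of rank $i$ for each $i\in[a]$, where $\sum i\,m_i=a$ and $m_0=b-m_1-\dots-m_a$, with*
   $$X(q)=\frac{[b-1]_q!}{[m_0]_q!\,[m_1]_q!\cdots[m_a]_q!}.$$

3. *The rotation action of $\mathbb Z/(a+b-1)$ on $\mathrm{HNC}(a,b)$ exhibits cyclic sieving with $\frac1{[a+b]_q}{a+b\brack a}_q$.*

4. *Let $(w,g)\in\mathfrak S_a\times C$, and let $\omega$ have the same order as $g$. Then $(w,g)$ fixes exactly $b^{\operatorname{mult}_w(\omega)}$ noncrossing parking functions. Here $\operatorname{mult}_w(\omega)$ is the multiplicity of $\omega$ as an eigenvalue of $w$ on the reflection representation.*

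### Previous proofs

The proof in [3] realizes rotation by cutting and reassembling Dyck paths. It obtains reflection symmetry from two characterizations of $\mathrm{NC}(a,b)$, which rest on earlier work on rational associahedra. It then counts symmetric partitions using modified rank sequences. That count requires central and wrapping blocks, three classes of sequences (good, very good and noble), and a modified cycle lemma. Bodnar [2] extended the results to $a>b$, again using path surgery and modified rank sequences. These are the only earlier proofs I know for general $(a,b)$.

### What is new

We replace this machinery by a single bijection. A noncrossing partition of $[n]$ has an associated tree with $b$ vertices, recalled in Section 2. Put
$$\mathrm{Comp}=\{(s_1,\dots,s_n;s_b)\in\mathbb Z_{\ge0}^{\,b}: s_1+\dots+s_b=a\}.$$
The group $C$ acts on $\mathrm{Comp}$ by shifting the first $n$ entries cyclically and fixing the last.

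**Theorem B.** *There is a $C$-equivariant bijection*
$$\{(\pi,v):\pi\in\mathrm{NC}(a,b),\ v\text{ a vertex of the tree of }\pi\}\longrightarrow\mathrm{Comp}$$
*under which the ranks of the blocks of $\pi$ become the nonzero entries of the composition.*

The proof needs two short lemmas on trees. Dihedral closure is immediate from the tree model, and symmetric partitions need no separate construction. We use no result of [1], [2] or [3]. The only outside inputs are elementary facts about trees and standard facts about $q$-binomial coefficients.

Several ingredients have precedents. The tree of a noncrossing partition, and the use of its centre to study symmetry, are classical; see [4]. The weighted trees below were counted by Kochetkov [5], and Lu and Song [6] proved his formula by encoding trees as permutations. Lemma 1 is a rotation-equivariant encoding of this general kind, and we prove it from scratch. The contribution here is the identification of $\mathrm{NC}(a,b)$ with weighted trees, Theorem B, and the resulting proof of Theorem A.

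## 2. Two lemmas on weighted trees

A *tree* will mean a rooted plane tree with $n\ge1$ edges, taken up to isomorphism. Colour its vertices alternately white and black, with the root white. Walking once around the tree from the root corner gives its *tour*
$$W_1,B_1,W_2,B_2,\dots,W_n,B_n,W_{n+1}=W_1,$$
where the $W_j$ are white and the $B_j$ are black. Each edge is traversed once in each direction. Hence $e_j=W_jB_j$, for $j\in[n]$, lists every edge exactly once.

Define a partition $P(T)$ of $[n]$ by putting $i$ and $j$ in the same block when $B_i=B_j$. This is the classical bijection from trees to noncrossing partitions, and we identify blocks with black vertices. To see that $P(T)$ determines $T$, note that the tour leaves a black vertex along the edge by which it next returns, cyclically. So $P(T)$ tells us which pairs of steps traverse the same edge.

Shifting the indices of the tour cyclically rotates $P(T)$, and this defines the action of $C$ on trees. Reversing the tour reflects $P(T)$.

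A *weighted tree* has a positive real weight on each edge. The *charge* of a vertex is the sum of the weights of its edges, taken with a plus sign if the vertex is black and a minus sign if it is white. The charges sum to zero.

More generally, when we sum the charges over a set $S$ of vertices, the edges inside $S$ cancel. Only the *boundary edges*, which have exactly one end in $S$, contribute. Taking $S$ to be one side of an edge shows that the charges determine the weights. We also obtain the following rule.

> **Sign rule.** Let $S$ be a nonempty proper set of vertices. If every boundary edge meets $S$ in a black vertex, then $S$ has positive total charge. If every boundary edge meets $S$ in a white vertex, then $S$ has negative total charge.

Now *mark* any vertex $v$ and hang the tree from $v$. The words "parent" and "below" refer to this hanging. A *branch below* a vertex consists of one of its children and all descendants of that child.

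For $j\in[n]$, let $u_j$ be the lower end of $e_j$, and put $u_{n+1}=v$. This lists every vertex exactly once. The *code* of $(T,v)$ is
$$(x_1,\dots,x_n;x_{n+1}),\qquad x_j=\text{the charge of }u_j.$$
By construction, rotating the marked tree shifts $x_1,\dots,x_n$ cyclically and fixes $x_{n+1}$.

Call a real sequence *generic* if it has sum zero and no nonempty proper subsequence has sum zero.

**Lemma 1.** *Every generic sequence $(x_1,\dots,x_n;x_{n+1})$ is the code of exactly one marked weighted tree.*

*Proof.* We use induction on $n$. Suppose first that $x_1,\dots,x_n$ all have the same sign, as they do when $n=1$. Then all unmarked vertices must have the same colour. The unique solution is the star centred at $v$ in which $e_j$ has weight $|x_j|$.

Otherwise, after a rotation we may assume $x_1>0>x_2$. In any tree with this code, $u_1=B_1$ has parent $W_1$, and $u_2=W_2$ has parent $B_2$. The vertices $B_1$ and $W_2$ are adjacent, so there are two cases.

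- *$B_1$ is the parent of $W_2$.* Then $B_2=B_1$, so $W_2$ is a leaf. Its edge has weight $-x_2$. Since $B_1$ has another edge, $x_1+x_2>0$.
- *$W_2$ is the parent of $B_1$.* Then $W_1=W_2$, so $B_1$ is a leaf. Its edge has weight $x_1$. Since $W_2$ has another edge, $x_1+x_2<0$.

Thus the sign of $x_1+x_2$ determines the case. In either case, deleting the leaf gives a marked tree with the generic code
$$(x_1+x_2,x_3,\dots,x_n;x_{n+1}).$$

By induction there is exactly one marked tree with this shorter code. Let its tour begin $W,B$. There is exactly one way to restore the leaf $L$.

- If $x_1+x_2>0$, the lower end of the first edge is $B$. Change the start of the tour to $W,B,L,B$, and give the new edge weight $-x_2$.
- If $x_1+x_2<0$, the lower end of the first edge is $W$. Change the start of the tour to $W,L,W,B$, and give the new edge weight $x_1$.

In both cases the resulting tree has the required code. ∎

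**Lemma 2.** *Let $(T,v)$ have code $(x_1,\dots,x_n;x_{n+1})$. The sums $x_1+\dots+x_j$, for $j\in[n]$, are all positive if and only if $v=W_1$. In that case $B_j=u_{\mu(j)}$ for every $j\in[n]$, where*
$$\mu(j)=\max\{i\le j: x_i+\dots+x_j>0\}. \tag{2}$$

*Proof.* Suppose $v\ne W_1$, so that $W_1=u_k$ for some $k\le n$. The tour first goes around some whole branches below $W_1$, possibly none, and then climbs $e_k$. So $\{u_1,\dots,u_k\}$ consists of the white vertex $W_1$ and these branches. The sign rule gives $x_1+\dots+x_k<0$.

Now suppose $v=W_1$. The tour first enters each black vertex from its parent, and last leaves each white vertex other than $v$ towards its parent. Therefore
$$\begin{aligned} i&=\min\{j:B_j=u_i\} &&\text{if $u_i$ is black},\\ i&=\max\{j\le n+1:W_j=u_i\}&&\text{if $u_i$ is white}.\end{aligned}\tag{3}$$
Applying this to the two ends of each edge $e_j$ shows that *every black vertex precedes all its neighbours in the list $u_1,\dots,u_{n+1}$*. By the sign rule, every nonempty proper initial segment of this list has positive charge.

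Finally, let $B_j=u_i$, so that $i\le j$. From $B_i$ to $B_j$ the tour goes around some whole branches below $u_i$. So $\{u_i,\dots,u_j\}$ consists of the black vertex $u_i$ and these branches, and the sign rule gives $x_i+\dots+x_j>0$.

If $i<k\le j$, then the neighbours of any black vertex in $\{u_k,\dots,u_j\}$ lie in $\{u_i,\dots,u_j\}$ and come after that vertex. They therefore lie in $\{u_k,\dots,u_j\}$. The sign rule gives $x_k+\dots+x_j<0$. Hence $\mu(j)=i$. ∎

## 3. Proof of Theorem B and of dihedral closure

An *$(a,b)$-tree* is a weighted tree with $b$ vertices in which every vertex $u$ has charge
$$b\,r(u)-a\qquad\text{for some integer }r(u)\ge0.$$
Since the charges sum to zero, $\sum_u r(u)=a$.

**Step 1: marked trees are compositions.** For any $s\in\mathrm{Comp}$, the sequence $(bs_j-a)_{j\in[b]}$ is generic. Indeed, a sum of $\ell$ of its terms is congruent to $-a\ell$ modulo $b$, so it is nonzero for $0<\ell<b$. By Lemma 1,
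$$(T,v)\longmapsto\big(r(u_1),\dots,r(u_n);r(v)\big) \tag{4}$$
is a $C$-equivariant bijection from marked $(a,b)$-trees to $\mathrm{Comp}$.

**Step 2: the trees give exactly the laser partitions.** For a path $D=N^{r_1}E\cdots N^{r_b}E$, put $x_i=br_i-a$ and $h_j=x_1+\dots+x_j$, with $h_0=0$. Then $h_j$ is the value of the linear form $by-ax$ at the end of the $j$th east step. So $D$ is a Dyck path exactly when $h_1,\dots,h_n>0$. The numbers $h_0,\dots,h_n$ are distinct by genericity.

Lasers run along level lines of this linear form. A laser fired from label $i-1$ therefore cuts off the labels in
$$J_i=\{j\in[i,n]: h_i,\dots,h_j>h_{i-1}\}.$$
We may use this formula for all $i\in[n]$, because it gives $[n]$ or $\varnothing$ when there is no such laser. Two labels lie in the same block of $\pi(D)$ exactly when they belong to the same sets $J_i$.

If $i<i'$ and $J_i$ meets $J_{i'}$, then $i'-1\in J_i$, and so $J_{i'}\subset J_i$. Hence the sets containing $j$ are determined by the largest $i$ with $j\in J_i$. This index is the largest $i\le j$ with $h_{i-1}<h_j$, which is $\mu(j)$ as defined in (2). Thus the blocks of $\pi(D)$ are the nonempty fibres of $\mu$.

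By Lemma 2, restricting (4) to $v=W_1$ gives a bijection $T\mapsto D$ from $(a,b)$-trees to Dyck paths, and $P(T)=\pi(D)$. So $P$ maps the $(a,b)$-trees onto $\mathrm{NC}(a,b)$.

**Step 3: $r$ is the rank.** Since $a<b$, black vertices have $r\ge1$, while white vertices have $r=0$ and charge $-a$. Every edge has a white end, so every weight lies in $(0,a]$.

Mark $v=W_1$, and let $B$ be a block with minimum $i$ and maximum $j$. Then $\{u_i,\dots,u_j\}$ consists of $B$ and all its descendants. Its black vertices are the blocks contained in $[i,j]$. Its total charge is the weight of its only boundary edge, $e_i$. Hence
$$0<b\sum_{B'\subseteq[i,j]}r(B')-a(j-i+1)\le a<b.$$
This says that $r$ satisfies (1), so $r(B)=\operatorname{rank}(B)$.

In particular, $P(T)$ determines the charges, and hence the weights. So $P$ is a bijection from $(a,b)$-trees to $\mathrm{NC}(a,b)$.

The definition of an $(a,b)$-tree does not depend on where the tour starts or on its direction. This proves Theorem A(1). Theorem B is now the bijection (4). ∎

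**Example.** For $(a,b)=(3,5)$, the partition $\{\{1,3\},\{2\},\{4\}\}$ has the tree
$$\{2\}\ \overset{e_2}{\text{———}}\ \circ\ \overset{e_3}{\text{———}}\ \{1,3\}\ \overset{e_1}{\text{———}}\ \circ\ \overset{e_4}{\text{———}}\ \{4\}.$$
The weights from left to right are $2,1,1,2$, and each block has rank $1$. Marking the five vertices from left to right gives
$$(0,0,1,1;1),\quad(0,1,1,1;0),\quad(0,1,0,1;1),\quad(1,1,0,1;0),\quad(1,1,0,0;1).$$
The fourth is the Dyck path. The third displays the half-turn symmetry of the partition.

## 4. Proof of the rest of Theorem A

### Removing the mark

We use the following observation.

> *If $g\in C$ is not the identity and fixes $T$, then $g$ fixes $(T,v)$ for exactly one vertex $v$.*

Indeed, $g$ induces a colour-preserving automorphism of $T$ sending $e_j$ to $e_{g(j)}$, and this automorphism fixes no edge. It preserves the centre of the tree, which must therefore be a vertex. It fixes no second vertex, since it would then fix the edges of the path between the two.

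### Part 2

Let $X$ be one of the three sets in Theorem A(2). By Theorem B, its marked elements correspond to a set $Y\subseteq\mathrm{Comp}$. Put $Y(q)=[b]_qX(q)$. Cancelling factorials gives the following table.

| Case | $Y$ | $Y(q)$ |
|---|---|---|
| Catalan | all compositions | ${a+n\brack n}_q$ |
| Narayana | those with $k$ nonzero entries | ${b\brack k}_q{a-1\brack k-1}_q$ |
| Kreweras | those with $m_i$ entries equal to $i$, for $0\le i\le a$ | $[b]_q!\big/\prod_{i=0}^a[m_i]_q!$ |

In each case $|Y|=Y(1)$, so $|X|=|Y|/b=X(1)$.

Now let $g$ and $\omega$ have order $t>1$, and write $n=td$. The observation gives $|X^g|=|Y^g|$. Since $b\equiv1\pmod t$, we have $[b]_\omega=1$, so $X(\omega)=Y(\omega)$. It remains to check that $|Y^g|=Y(\omega)$.

A composition fixed by $g$ consists of a word $s_1\cdots s_d$ repeated $t$ times, followed by
$$s_b=a-t(s_1+\dots+s_d)\ge0.$$
To evaluate $Y(\omega)$ we use the $q$-Lucas theorem [7]:
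$${M\brack K}_\omega=\binom{\lfloor M/t\rfloor}{\lfloor K/t\rfloor}{M\bmod t\brack K\bmod t}_\omega .$$

*Catalan.* The number of words with $s_1+\dots+s_d\le\lfloor a/t\rfloor$ is
$$\binom{\lfloor a/t\rfloor+d}{d}={a+n\brack n}_\omega.$$

*Narayana.* Put $A=\lfloor(a-1)/t\rfloor$. Suppose the word $s_1\cdots s_d$ has $p$ nonzero entries. If $s_b>0$, then $k=tp+1$ and these entries have sum at most $A$. If $s_b=0$, then $k=tp$ and they have sum $a/t$. Therefore
$$|Y^g|=\begin{cases}\binom dp\binom Ap&\text{if }k=tp+1,\\[2pt] \binom dp\binom A{p-1}&\text{if }k=tp\text{ and }t\mid a,\\[2pt] 0&\text{otherwise.}\end{cases}$$
On the other side, ${b\brack k}_\omega$ equals $\binom dp$ if $k\in\{tp,tp+1\}$, and vanishes for all other residues of $k$. If $k=tp+1$, then ${a-1\brack k-1}_\omega=\binom Ap$. If $k=tp$, then ${a-1\brack k-1}_\omega$ equals $\binom A{p-1}$ when $t\mid a$, and vanishes otherwise. So the two sides agree.

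*Kreweras.* A fixed composition exists exactly when one of $m_0,\dots,m_a$ is congruent to $1$ modulo $t$ and the others are divisible by $t$. In that case
$$|Y^g|=\frac{d!}{\prod_{i=0}^a\lfloor m_i/t\rfloor!}.$$
Applying $q$-Lucas to each factor of $Y(q)=\prod_i{m_0+\dots+m_i\brack m_i}_q$ gives the same value. In every other case $\sum_i\lfloor m_i/t\rfloor<d$. Then $Y(\omega)=0$, because $[m]_q!$ vanishes to order exactly $\lfloor m/t\rfloor$ at $\omega$.

Finally, cyclic sieving requires $X(q)\in\mathbb N[q]$. This is a known property of these polynomials [8], and here is the standard argument. The polynomial $Y(q)$ is a product of $q$-binomials, so it is palindromic and unimodal with nonnegative coefficients [11]. No divisor $t>1$ of $b$ divides $a$, and $q$-Lucas then shows that $Y(q)$ vanishes at every root of $[b]_q$. Thus
$$X(q)=\frac{(1-q)Y(q)}{1-q^b}$$
is a palindromic polynomial. Unimodality makes its coefficients nonnegative up to degree $\frac12\deg Y$, and palindromicity gives the rest. ∎

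### Part 3

We use the same substitution as [3]. Replace each $N$ in an $(a,b)$-Dyck path $D$ by $NE$, obtaining a path $D'$. The value of $by-ax$ after $j$ steps of $D$ equals the value of $(a+b)y-ax$ after the $j$th east step of $D'$.

Hence $D\mapsto D'$ is a bijection onto the $(a,a+b)$-Dyck paths with all $r_i\le1$. The lasers of the two constructions start at the same labels and cut off the same intervals. So $\mathrm{HNC}(a,b)$ is the set of partitions in $\mathrm{NC}(a,a+b)$ with $a$ blocks. The Narayana case applies, with polynomial
$$\frac1{[a]_q}{a+b-1\brack a-1}_q=\frac1{[a+b]_q}{a+b\brack a}_q. \qquad ∎$$

### Part 4

A noncrossing parking function is an $(a,b)$-tree together with a map $\varphi$ from $[a]$ to its vertices such that $|\varphi^{-1}(u)|=r(u)$ for every $u$. After marking a vertex, define $f:[a]\to[b]$ by $\varphi(i)=u_{f(i)}$.

By (4), the fibre sizes of an arbitrary $f$ determine a unique marked tree. So this is an $\mathfrak S_a\times C$-equivariant bijection from marked parking functions to *all* functions $[a]\to[b]$, where $C$ fixes $b$. (These functions appear as an auxiliary counting device in [3] and [10].)

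Let $g$ have order $t$. The pair $(w,g)$ fixes $f$ exactly when $f\circ w=g\circ f$. On a cycle of $w$ of length $\ell$, such an $f$ is determined by one value, which can be any fixed point of $g^\ell$ in $[b]$. There are $b$ choices if $t\mid\ell$, and one choice otherwise. So $(w,g)$ fixes $b^{c}$ marked parking functions, where $c$ is the number of cycles of $w$ whose length is divisible by $t$.

If $t>1$, each fixed parking function has exactly one fixed marking, and $c=\operatorname{mult}_w(\omega)$. If $t=1$, each has $b$ fixed markings, and $c-1=\operatorname{mult}_w(1)$. In both cases the number of fixed parking functions is $b^{\operatorname{mult}_w(\omega)}$. ∎

## 5. Remark on the case $a>b$

The inequality $a<b$ was used only in Step 3, to show that white vertices have $r=0$ and that the partition determines $r$. For any coprime $a\ge1$ and $b\ge2$, the same proof gives the three cyclic sieving results and the character formula for $(a,b)$-trees, with "blocks" replaced by "vertices with $r>0$".

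The white vertices are the blocks of the Kreweras complement of $P(T)$, and for $a>b$ they can have positive rank. By (3), a block $B$ has rank $r_{\min B}$, and a block $K$ of the complement has rank $r_{\max K+1}$. These are the rank labels in Bodnar's model [2] for arbitrary coprime pairs.
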